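\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\mov}{\mathrm{move}}
\newcommand{\clust}{\mathrm{cluster}}
\newcommand{\Match}{\mathrm{Match}}

\title{Optimal Deterministic Online Clustering with Movement Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online clustering with movement cost, an algorithm maintains $k$ centers in a metric space. In each round it pays for clustering a batch of points and for moving its centers. When the clustering cost is a monotone norm of the distances to the nearest centers, Coester, Huang and Mitzenmacher gave a randomized $O(k)$-competitive algorithm against adaptive online adversaries. They asked whether a deterministic algorithm can match this bound beyond the line. The known deterministic bounds on general metrics were $O(k^2)$, and $O(k\log^2 k)$ for the $k$-median objective.

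We give a deterministic $O(k)$-competitive algorithm for every metric space and all monotone norms, which is optimal up to the constant factor. A special case settles the order of the deterministic competitive ratio of $k$-page migration. The algorithm collects fractional requests and turns them into $k$-server requests, using the extended cost of the work function to decide which ones to combine and which ones to forget.

The same method handles norms of the cluster radii on general metrics, with ratio $O(k)$ for $\ell_p$-norms and $O(k\log k)$ for all symmetric monotone norms. Finally, we show that for general monotone norms of the distances, the ratio is at least $k^{1/3-o(1)}$ even for randomized algorithms against oblivious adversaries.
\end{abstract}

\section{Introduction}

A clustering that has to follow changing data faces two costs. Centers that stay in place drift away from the points they serve, and centers that follow every change travel far. Coester, Huang and Mitzenmacher~\cite{CHM26} capture this tension in the following model, which contains both static clustering and the $k$-server problem~\cite{MMS90}.

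\begin{definition}[Online Clustering with Movement Cost (CMC)~\cite{CHM26}]
Fix a metric space $(X,d)$ and an initial multiset $C_0$ of $k$ centers. Round $t$ reveals a finite multiset $R_t\subseteq X$ of requests and a clustering cost $f_t$. The algorithm then picks a multiset $C_t$ of $k$ centers and pays
\[
f_t(C_t)+\Match(C_{t-1},C_t),
\]
where $\Match$ is the cost of a cheapest perfect matching.
\end{definition}

We consider the two families of clustering costs studied in~\cite{CHM26}. In both, the norm may change from round to round.

\paragraph{Norm-of-distances.} Here $f_t(C)=\|(d(r,C))_{r\in R_t}\|$ for a monotone norm. The $\ell_1$-, $\ell_2$- and $\ell_\infty$-norms give $k$-median, the square root of $k$-means, and $k$-center. Without monotonicity, no competitive algorithm exists~\cite{CHM26}.

\paragraph{Norm-of-radii.} Here each center $c_i$ gets a radius $\rho_i\ge0$ such that the balls $B(c_i,\rho_i)$ cover $R_t$. The cost $f_t(C)$ is the least possible value of $\|\rho\|$, for a symmetric monotone norm on $\R^k$. Thus the assignment of requests to centers is chosen freely, as suggested for general metrics in~\cite{CHM26}. On the line, this differs from nearest-center assignment by only a constant factor~\cite{CHM26}.

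\paragraph{Previous Bounds.} The main theorem of~\cite{CHM26} is a randomized algorithm for the norm-of-distances objective that is $O(k)$-competitive against \emph{adaptive online} adversaries. Such an adversary sees the algorithm's past moves, but has to serve each request as it makes it. The generic derandomization of~\cite{BBKTW94} turns this into a non-constructive deterministic bound of $O(k^2)$. For $k$-median the loss is smaller: as observed in~\cite{BRS21}, it is at most the ratio against \emph{oblivious} adversaries, who fix the input in advance. With the recently announced $O(\log^2k)$ bound for randomized $k$-server~\cite{OAI26}, this gives $O(k\log^2k)$. The paper~\cite{CHM26} obtains deterministic $O(k)$ bounds for both objectives on the line, and asks whether they extend to other metrics.

\subsection{Our Results and Techniques}

Our main result answers this question for the norm-of-distances objective. Let $\Sigma$ be the sum of the $\binom k2$ pairwise distances in $C_0$, and let $\cost^*$ be the optimal offline cost.

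\begin{theorem}[Norm-of-Distances, Deterministic, General Metrics]\label{thm:main}
On every metric space, online CMC in the norm-of-distances model has a deterministic algorithm with
\[
\cost\le 10^4\,k\cdot\cost^*+90\,\Sigma .
\]
\end{theorem}

The metric may be infinite and unbounded, and we have not optimized the constants. The dependence on $k$ is optimal on every metric with more than $k$ points. Indeed, for single requests with cost $2d(r,C)$, a CMC algorithm yields a $k$-server algorithm of no larger cost, by sending a server to $r$ and back. So the lower bound of $k$ from~\cite{MMS90} applies.

Theorem~\ref{thm:main} is new already for single requests. In \emph{$k$-page migration}, a request at $r$ costs the distance from $r$ to the nearest of $k$ copies of a page. Afterwards the copies may be moved, at $D\ge1$ times the distance. Bartal, Charikar and Indyk~\cite{BCI01} gave a deterministic $O(k^2)$-competitive algorithm, and the best bound we know of is the $O(k\log^2k)$ mentioned above.

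\begin{corollary}\label{cor:page}
On every metric space and for every $D\ge1$, there is a deterministic $O(k)$-competitive algorithm for $k$-page migration.
\end{corollary}

As in~\cite{CHM26}, we use a norming functional to split a batch into fractional requests, and we pass some of these to a $k$-server algorithm. Earlier reductions choose them by random sampling~\cite{BCI01,BRS21,CHM26}. We instead store each fractional request as a \emph{token}, and issue a $k$-server request when a small ball holds one unit of token mass. The danger is that tokens wait. The offline solution may leave in the meantime, and tokens at many different scales may then all be charged to the same offline movement.

The new idea is to let the work function govern the tokens. The scale of a token at $r$ is the \emph{extended cost} $\eta(r)$, the largest increase of the work function that a request at $r$ would cause. We forget the token as soon as $\eta(r)$ has risen or fallen by half of that scale. Consequently only one scale is present near any point, and each offline move is charged only once. Forgetting is affordable because the total variation of $\eta$ at the offline centers is $O(k)$ times the offline cost.

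The analysis only uses the offline distances truncated at $\eta$. This lets us treat radii as well, for which only the line had been handled.

\begin{theorem}[Norm-of-Radii, Deterministic, General Metrics]\label{thm:radii}
On every metric space, online CMC in the norm-of-radii model has a deterministic $O(k)$-competitive algorithm if each norm is an $\ell_p$-norm with $1\le p\le\infty$. For arbitrary symmetric monotone norms, it has a deterministic $O(k\log(2k))$-competitive algorithm.
\end{theorem}

The first bound is again optimal, and it covers the sum of radii. We do not know whether the logarithm in the second bound is needed.

For weighted $\ell_1$-norms of the distances, randomization gives ratio $O(\log^2k)$ against oblivious adversaries~\cite{CHM26,OAI26}. Our last result rules out such an improvement of Theorem~\ref{thm:main} for general norms.

\begin{theorem}[Norm-of-Distances, Oblivious Lower Bound]\label{thm:lower}
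For every sufficiently large $k$, there is a uniform metric on which every randomized algorithm for the norm-of-distances model has competitive ratio $\Omega((k/\log\log k)^{1/3})$ against oblivious adversaries.
\end{theorem}

On uniform metrics, $k$-server has an $O(\log k)$-competitive randomized algorithm~\cite{FKLMSY91}. Hence the oblivious part of the reduction in~\cite{CHM26} cannot be extended to all monotone norms.

\paragraph{Outline.} Section~\ref{sec:prelim} collects facts about norms and work functions. Section~\ref{sec:dist} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:page}. Sections~\ref{sec:radii} and~\ref{sec:lower} prove Theorems~\ref{thm:radii} and~\ref{thm:lower}, and Section~\ref{sec:conclusion} lists what remains open. Appendix~\ref{app:prelim} proves the preliminary lemmas.

\subsection{Related Work}

\paragraph{Clustering with Movement.} Before~\cite{CHM26}, the $k$-median case was studied on the line for $k\le2$ under the name facility reallocation~\cite{dKW22,FKKLSZ21}. Bubeck, Rabani and Sellke~\cite{BRS21} treat single requests on general metrics as a case of chasing convex functions with several servers. From~\cite{CHM26} we take the use of norming functionals, and the device of running an auxiliary process within a round and reporting its best configuration.

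\paragraph{Page Migration and Facility Location.} Counting requests until they justify a move goes back to Black and Sleator~\cite{BS89}. Collecting unserved requests in a ball is the basis of deterministic algorithms for file allocation~\cite{ABF03} and online facility location~\cite{Fot08}. Our rule for issuing requests belongs to this tradition. To our knowledge, setting the scale and lifetime of the stored requests by the extended cost is new.

\paragraph{$k$-Server and Work Functions.} The extended cost is due to Chrobak and Larmore~\cite{CL92}. Koutsoupias and Papadimitriou~\cite{KP95} proved quasiconvexity and the duality lemma, and showed that the work function algorithm is $(2k-1)$-competitive. The ratio $k$ was established recently~\cite{CKZ26}, but we do not need this. Our Claim~\ref{cl:variation} adapts an argument of Koutsoupias~\cite{Kou99}, which follows the offline servers with one potential each. We move the servers by a weighted variant of the work function algorithm, as in~\cite{Bur96,Sit14}.

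\section{Preliminaries}\label{sec:prelim}

A \emph{configuration} is a multiset of $k$ points, and $Y-y+x$ denotes $Y$ with one copy of $y$ replaced by $x$. We write $d(x,Y)=\min_{y\in Y}d(x,y)$ and $\alpha^+=\max\{\alpha,0\}$. Balls $B(x,\rho)$ are closed. The movement and clustering costs of the algorithm are $\mov$ and $\clust$, and their sum is $\cost$. A star marks the same quantities for a fixed offline solution. An algorithm is $c$-competitive if $\E[\cost]\le c\cdot\cost^*+\beta$ for every input and every offline solution, with $\beta$ independent of the input.

A norm is \emph{monotone} if $0\le x\le y$ implies $\|x\|\le\|y\|$, and \emph{symmetric} if it is invariant under permuting coordinates. We use nonnegative norming functionals in the following form (cf.~\cite{CHM26}).

\begin{lemma}\label{lem:norming}
For a monotone norm and $x\ge0$, there is $z\ge0$ with $\langle z,x\rangle=\|x\|$ and $\langle z,y\rangle\le\|y\|$ for all $y\ge0$.
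\end{lemma}

The \emph{work function} $w(Y)$ of a $k$-server request sequence is the least cost of starting in $C_0$, serving the sequence, and ending in $Y$. Initially $w(Y)=\Match(C_0,Y)$. A request at $q$ replaces $w$ by
\[
T_qw(Y)=\min_{y\in Y}\bigl\{w(Y-y+q)+d(y,q)\bigr\}.
\]
Work functions are $1$-Lipschitz with respect to $\Match$, and therefore
\begin{equation}\label{eq:increase}
w(Y)\le T_qw(Y)\le w(Y)+2d(q,Y).
\end{equation}
The one deeper fact we need is the following case of quasiconvexity.

\begin{lemma}[Koutsoupias and Papadimitriou~\cite{KP95}]\label{lem:exchange}
For every work function $w$, configurations $Y,Z$ and $x\in Z$, there is $y\in Y$ with $w(Y-y+x)+w(Z-x+y)\le w(Y)+w(Z)$.
\end{lemma}

For the current work function $w$ and a point $x$, define
\begin{gather*}
\eta(x)=\sup_Y\bigl\{T_xw(Y)-w(Y)\bigr\},\\
F(x)=\inf_{Y}\Bigl\{w(Y)-\sum_{y\in Y}d(x,y)\Bigr\},\qquad
G(x)=\inf_{Y\ni x}\Bigl\{w(Y)-\sum_{y\in Y}d(x,y)\Bigr\}.
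\end{gather*}
We call $\eta(x)$ the \emph{extended cost} at $x$. Part~(b) of the next lemma is a form of the duality lemma of~\cite{KP95}.

\begin{lemma}\label{lem:eta}
The following hold.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item The function $\eta$ is nonnegative and $2$-Lipschitz. It vanishes on $C_0$ initially, and it vanishes at $q$ right after a request at $q$.
\item $\eta=G-F$.
\item The functions $F$ and $G$ are $k$-Lipschitz, and no request decreases them at any point.
\item $-\sum_{c\in C_0}d(x,c)\le F(x)\le G(x)\le w(Y)$ for every configuration $Y\ni x$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:wfa}
Start with $S=C_0$. After each request, move $S$ to a configuration $Y$ minimizing $w(Y)+\frac12\Match(S,Y)$, where $w$ is the updated work function. Such a minimizer exists, and $d(x,S)\le2\eta(x)$ holds for all $x$ at all times. The total movement of $S$ is at most $2\sum_j\eta_j$, where $\eta_j$ is the extended cost at the $j$-th request point just before that request.
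\end{lemma}

\section{The Norm-of-Distances Objective}\label{sec:dist}

\subsection{Warm-Up: Counters on a Uniform Metric}

This subsection is only motivation. Suppose that all distances are $1$, and that a request at $r$ with mass $m$ costs $m\cdot d(r,C)$. Keep a counter at each point, and add to it the mass of requests that the algorithm does not cover. When a counter reaches $1$, reset it and issue a $k$-server request there. Suppose the offline solution does not cover this issued request. Then either it paid for the whole unit of mass, or it has left the point since the last reset. So the issued sequence is cheap offline, and a $k$-competitive server algorithm does the rest.

On a general metric, requests need not repeat, and counters have to be replaced by balls. Consider a request that costs the algorithm about $s$ per unit of mass. If it is at distance more than $s/k$ from the offline centers, the offline solution pays a $1/k$ fraction of our cost. This suggests balls of radius about $s/k$.

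The difficulty lies in the offline movement. A center that travels along a path can leave almost full balls behind, at every scale $s$. A little extra mass later triggers all of them, and the same movement is charged once per scale. We therefore have to forget mass, and to pay for the mass that we forget.

\subsection{The Main Algorithm}

\paragraph{The Algorithm.} We maintain the work function $w$ of the $k$-server requests issued so far, its extended cost $\eta$, the configuration $S$ of Lemma~\ref{lem:wfa}, and a finite set of \emph{live} tokens. A token $a$ has a location $r_a$, a mass $m_a>0$ and a scale $s_a>0$, none of which ever change. We write $m(A)$ for the total mass of a set $A$ of tokens. Put
\[
\delta=\frac1{256k},\qquad N(a)=\{b\text{ live}: d(r_a,r_b)\le\delta s_a\}.
\]
Initially there are no tokens. The state changes only through calls to Algorithm~\ref{alg:deposit}. In Section~\ref{sec:rounds} we explain how a round of CMC is turned into such calls.

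\begin{algorithm}[h]
\caption{\textsc{Deposit}$(R,m)$}\label{alg:deposit}
\begin{algorithmic}[1]
\Require a finite multiset $R\subseteq X$ and masses $m\in\R^R_{\ge0}$ with $\sum_r m_r\le1$
\ForAll{$r\in R$ with $m_r>0$ and $\eta(r)>0$}
  \State Create a live token with location $r$, mass $m_r$ and scale $\eta(r)$
\EndFor
\While{some live token $a$ has $m(N(a))\ge1$}
  \State $w\gets T_{r_a}w$ \Comment{Issue a request at $r_a$; this changes $\eta$}
  \State Move $S$ to a minimizer of $w(Y)+\frac12\Match(S,Y)$
  \State Discard every live token $b$ with $|\eta(r_b)-s_b|\ge s_b/2$
\EndWhile
\end{algorithmic}
\end{algorithm}

An iteration of the while loop is called an \emph{issue}. It discards the token $a$ that triggered it, because afterwards $\eta(r_a)=0$. So every call terminates. Except in the middle of an issue, each live token $b$ satisfies
\begin{equation}\label{eq:live}
\tfrac12s_b<\eta(r_b)<\tfrac32s_b .
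\end{equation}

\paragraph{The Guarantee.} Consider any finite sequence of calls, and an offline configuration $U$ that starts at $C_0$ and may move between calls. Let $L$ be its total movement, and let $U_a$ be its position when token $a$ is created. Summing over all tokens ever created, put
\[
P=\sum_a m_as_a,\qquad Q=\sum_a m_a\min\{d(r_a,U_a),s_a\}.
\]
These will stand for the online and the offline clustering cost.

\begin{theorem}\label{thm:tokens}
The total movement of $S$ is at most $1200k(Q+L)+10\Sigma$, and $P\le4400k(Q+L)+40\Sigma$.
\end{theorem}

\begin{proof}
Split the movement of $U$ into \emph{moves} of one center each. The history is then a sequence of moves, token creations and issues. For the $j$-th issue, let $q_j$ be the requested point, $U_j$ the current offline configuration, and $\eta_j$ the value of $\eta(q_j)$ just before the issue. Let $\Delta_j(x)$ be the change of $\eta(x)$ caused by the issue. Define
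\[
E=\sum_j\eta_j,\qquad
\Lambda=\sum_j\min\{d(q_j,U_j),\eta_j\},\qquad
V=\sum_j\sum_{u\in U_j}|\Delta_j(u)| .
\]
We first bound the variation $V$ and the total extended cost $E$ in terms of $\Lambda$.

\begin{claim}\label{cl:variation}
$V\le4k(L+\Lambda)+4\Sigma$ and $E\le8k(L+\Lambda)+4\Sigma$.
\end{claim}
\begin{proof}
The value $w(U)$ starts at $0$, and a move increases it by at most the length of the move. By~\eqref{eq:increase} and the definition of $\eta$, issue $j$ increases it by at most $\min\{2d(q_j,U_j),\eta_j\}$. So at the end $w(U)\le L+2\Lambda$.

Now apply Lemma~\ref{lem:eta} to the potential $\Psi=\sum_{u\in U}(F(u)+G(u))$. It starts at a value of at least $-4\Sigma$, and ends at a value of at most $2k\,w(U)$. A move decreases it by at most $2k$ times the length of the move. Since $\eta=G-F$ and neither $F$ nor $G$ decreases, issue $j$ increases $\Psi$ by at least $\sum_{u\in U_j}|\Delta_j(u)|$. Hence
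\[
V\le 2k(L+2\Lambda)+4\Sigma+2kL,
\]
which is the first bound.

Let $u\in U_j$ be nearest to $q_j$, at distance $x$. Before issue $j$ we have $\eta(u)\ge\eta_j-2x$, and after it $\eta(u)\le2x$. Thus $\eta_j\le|\Delta_j(u)|+4\min\{x,\eta_j\}$. Summing gives $E\le V+4\Lambda$, and the second bound follows.
\end{proof}

The next claim says that the issued requests are cheap for the offline solution. It is here that discarding tokens helps.

\begin{claim}\label{cl:offline}
$\Lambda\le2\delta E+64(Q+L)$.
\end{claim}
\begin{proof}
Let $a$ be the token that triggers issue $j$, and let the \emph{group} $A_j$ be the set $N(a)$ at that moment. Fix $b\in A_j$. By~\eqref{eq:live}, $d(q_j,r_b)\le\delta s_a\le2\delta\eta_j$. Therefore $\frac32s_b>\eta(r_b)\ge(1-4\delta)\eta_j\ge\frac34\eta_j$, and we get
\begin{equation}\label{eq:group}
\eta_j\le2s_b,\qquad d(q_j,r_b)\le2\delta\eta_j\le s_b/64 .
\end{equation}
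After the issue, $\eta(x)\le2d(q_j,x)$ for all $x$. Consequently,
\begin{equation}\label{eq:kill}
\text{issue $j$ discards every live token $c$ with } d(q_j,r_c)\le s_c/4 .
\end{equation}
In particular, it discards all of $A_j$. So the groups are disjoint.

Put $h_b(U)=\min\{d(r_b,U),s_b/32\}$. Say that a move starting at the point $y$ \emph{affects} $b$ if $b$ is live at the time and $d(y,r_b)\le s_b/32$. Let $L_b$ be the total length of the moves that affect $b$. While $b$ is live, only these moves can increase $h_b(U)$, each by at most its length. Together with~\eqref{eq:group}, this gives
\begin{equation}\label{eq:one}
\min\{d(q_j,U_j),\eta_j\}\le2\delta\eta_j+64\,h_b(U_j)\le2\delta\eta_j+64\bigl(h_b(U_b)+L_b\bigr)
\qquad(b\in A_j).
\end{equation}

We show that no move affects tokens of two different groups. Suppose that a move from $y$ affects $b\in A_j$ and $c\in A_{j'}$, where $j<j'$. At the time of the move, \eqref{eq:live} and the Lipschitz property of $\eta$ give
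\[
\tfrac7{16}s_b<\eta(y)<\tfrac{25}{16}s_c .
\]
So $s_b<4s_c$, and
\[
d(q_j,r_c)\le d(q_j,r_b)+d(r_b,y)+d(y,r_c)\le\frac{s_b}{64}+\frac{s_b}{32}+\frac{s_c}{32}\le\frac7{32}s_c .
\]
The move precedes issue $j$, since $b$ was still live. Thus $c$ was created before issue $j$, and by~\eqref{eq:kill} it is not live after issue $j$. This contradicts $c\in A_{j'}$.

Now average~\eqref{eq:one} over $b\in A_j$ with the weights $\mu_b=m_b/m(A_j)$, and sum over $j$. Since $\mu_b\le m_b$ and the groups are disjoint, $\sum_j\sum_{b\in A_j}\mu_bh_b(U_b)\le Q$. Since each move affects at most one group and the weights of a group sum to $1$, we also have $\sum_j\sum_{b\in A_j}\mu_bL_b\le L$.
\end{proof}

It remains to pay for all tokens, including those that are discarded without joining a group.

\begin{claim}\label{cl:online}
$P\le2064k(Q+L)+8V$.
\end{claim}
\begin{proof}
Let $K=4/\delta=1024k$, and define
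\[
g_a(u)=\bigl(s_a-2|\eta(u)-s_a|-K\,d(r_a,u)\bigr)^+,\qquad
\Pi=\sum_{u\in U}\ \sum_{a\text{ live}}m_a\,g_a(u).
\]
We first show that at any time and for any point $u$, the live tokens with $g_a(u)>0$ have total mass at most $2$. Each of them satisfies $\frac23\eta(u)<s_a<2\eta(u)$ and $d(r_a,u)<s_a/K$. So any two of them satisfy
\[
d(r_a,r_b)<(s_a+s_b)/K<4s_a/K=\delta s_a .
\]
Those among them that were created in completed calls were all live when the last such call ended. At that time they all belonged to $N(a)$, for any one token $a$ among them. As the while loop had stopped, their mass is less than $1$. A call in progress contributes mass at most $1$.

Now we follow $\Pi$ through the three kinds of events.
\begin{enumerate}[itemsep=0.2em]
\item \emph{A token $a$ is created.} Let $u\in U$ be nearest to $r_a$, at distance $x$. As $s_a=\eta(r_a)$, we have $|\eta(u)-s_a|\le2x$. Hence $\Pi$ increases by at least
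\[
m_a\bigl(s_a-(K+4)x\bigr)^+\ge m_as_a-(K+4)\,m_a\min\{x,s_a\}.
\]
\item \emph{A center moves by $\ell$.} Each $g_a$ is $(K+4)$-Lipschitz, and only positive terms can decrease. By the mass bound, $\Pi$ decreases by at most $2(K+4)\ell$.
\item \emph{Issue $j$ takes place.} By the mass bound, the change of $\eta$ decreases $\Pi$ by at most $4\sum_{u\in U_j}|\Delta_j(u)|$. A token $a$ that is then discarded already has $g_a(u)=0$ for every $u$, because
\[
2|\eta(u)-s_a|+K\,d(r_a,u)\ge2|\eta(r_a)-s_a|+(K-4)\,d(r_a,u)\ge s_a .
\]
\end{enumerate}
Initially $\Pi=0$. At the end, the mass bound and $g_a(u)\le 2\eta(u)$ give $\Pi\le4\sum_{u\in U}\eta(u)$. The sum $\sum_{u\in U}\eta(u)$ starts at $0$, and it grows by at most $V$ through issues and by at most $2L$ through moves. Altogether,
\[
P-(K+4)Q-2(K+4)L-4V\le4V+8L .
\]
The claim follows since $2K+16\le2064k$.
\end{proof}

We now combine the claims. Claim~\ref{cl:variation} and the choice of $\delta$ give $2\delta E\le(L+\Lambda)/16+\Sigma/(32k)$. Substituting this into Claim~\ref{cl:offline} and rearranging, we obtain
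\[
L+\Lambda\le\frac{16}{15}\Bigl(65(Q+L)+\frac{\Sigma}{32k}\Bigr)\le70(Q+L)+\frac{\Sigma}{30k}.
\]
Hence $V\le280k(Q+L)+5\Sigma$ and $E\le560k(Q+L)+5\Sigma$. The movement of $S$ is at most $2E$ by Lemma~\ref{lem:wfa}, and the bound on $P$ follows from Claim~\ref{cl:online}.
\end{proof}

\subsection{From Tokens to Clustering}\label{sec:rounds}

We isolate the property of a clustering cost that allows us to express it by tokens.

\begin{definition}\label{def:linear}
A clustering cost $f$ with request multiset $R$ is \emph{$\kappa$-linearizable} if there is an integer $n\ge1$ with the following property. For every $2$-Lipschitz function $\eta\colon X\to\R_{\ge0}$ and every configuration $S$ with $d(\cdot,S)\le2\eta$, there is $z\in\R^R_{\ge0}$ such that $\sum_rz_r\le n$ and
\begin{align}
f(S)&\le\kappa\sum_{r\in R}z_r\,\eta(r),\label{eq:L1}\\
\sum_{r\in R}z_r\min\{d(r,U),\eta(r)\}&\le f(U)\qquad\text{for every configuration }U.\label{eq:L2}
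\end{align}
\end{definition}

Algorithm~\ref{alg:main} is the resulting CMC algorithm. The vector $z$ that it needs exists by Lemmas~\ref{lem:eta}(a) and~\ref{lem:wfa}.

\begin{algorithm}[h]
\caption{\textsc{TokenServe}}\label{alg:main}
\begin{algorithmic}[1]
\For{rounds $t=1,2,\dots$}
  \State Observe $R_t$ and $f_t$, and let $n_t$ be the integer from Definition~\ref{def:linear}
  \For{$i=1,\dots,n_t$}
    \State Record $S_{t,i}\gets S$, and choose $z$ for the current $\eta$ and $S$ as in Definition~\ref{def:linear}
    \State \textsc{Deposit}$(R_t,z/n_t)$
  \EndFor
  \State Output as $C_t$ a configuration $S_{t,i}$ minimizing $f_t$ \Comment{$S$ itself is not changed}
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:linear}
If every $f_t$ is $\kappa$-linearizable, then \textsc{TokenServe} satisfies
\[
\cost\le(4400\kappa+1200)\,k\cdot\cost^*+(40\kappa+10)\,\Sigma .
\]
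\end{theorem}
\begin{proof}
Let $U$ equal the offline configuration $C_t^*$ throughout round $t$. Then $L=\mov^*$. By~\eqref{eq:L2}, each call in round $t$ contributes at most $f_t(C^*_t)/n_t$ to $Q$, so $Q\le\clust^*$.

The cost $f_t(C_t)$ is at most the average of the values $f_t(S_{t,i})$. By~\eqref{eq:L1}, this average is at most $\kappa\sum_a m_as_a$, summed over the tokens created in round $t$. Hence $\clust\le\kappa P$. Moreover, $S$ visits $C_0,C_1,\dots$ in this order, so $\mov$ is at most the movement of $S$. Now apply Theorem~\ref{thm:tokens}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check that a monotone norm of the distances is $2$-linearizable, with $n=\lceil\|\mathbf 1\|\rceil$ (or $n=1$ if $R$ is empty). Apply Lemma~\ref{lem:norming} to the vector $x=(\eta(r))_{r\in R}$. The resulting $z$ satisfies $\sum_rz_r\le\|\mathbf 1\|$. By monotonicity, $f(S)\le2\|x\|=2\langle z,x\rangle$. Finally, $\sum_rz_r\,d(r,U)\le f(U)$ for every $U$. Theorem~\ref{thm:linear} with $\kappa=2$ gives the stated bound.
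\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:page}]
Divide all costs by $D$, and use $f_t(C)=d(r_t,C)/D$ for the request $r_t$. A page migration solution gives a CMC solution of no larger cost, by letting $C_t$ be the configuration that serves $r_t$. Conversely, $n_t=1$ here, so \textsc{TokenServe} outputs the value that $S$ had before round $t$. This configuration does not depend on $r_t$, and the copies can be moved there before $r_t$ arrives.
\end{proof}

\section{The Norm-of-Radii Objective}\label{sec:radii}

For the $\ell_\infty$-norm the two objectives coincide. For the other norms, Theorem~\ref{thm:radii} follows from Theorem~\ref{thm:linear} and Lemmas~\ref{lem:lp} and~\ref{lem:sym} below.

Fix $R$, a symmetric monotone norm on $\R^k$, and $\eta$ and $S$ as in Definition~\ref{def:linear}. For a finite family $\B$ of balls, each given by a center and a radius, let $\|\B\|$ be the norm of its $k$ largest radii, padded with zeros. The triangle inequality, symmetry and monotonicity give $\|\B\cup\B'\|\le\|\B\|+\|\B'\|$.

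\begin{lemma}\label{lem:cover}
If $\B$ covers $R$ and each ball $B(y,\rho)\in\B$ has $\eta(y)\le\rho$, then $f(S)\le3\|\B\|$.
\end{lemma}
\begin{proof}
Assign $B(y,\rho)$ to a center of $S$ nearest to $y$, which is within distance $2\rho$. Give each center three times the largest radius assigned to it. The new balls cover $R$, and different centers take their radii from different members of $\B$.
\end{proof}

\subsection{$\ell_p$-Norms}

We obtain $z$ from a dual solution of a covering problem, following the primal-dual method of Charikar and Panigrahy~\cite{CP04}.

\begin{lemma}\label{lem:lp}
For $1\le p<\infty$, the $\ell_p$-norm of the radii is $72$-linearizable.
\end{lemma}
\begin{proof}
Let $R'=\{r\in R:\eta(r)>0\}$. The other requests get $z_r=0$, and we cover them by balls of radius zero. If $R'$ is empty, then $f(S)=0$ and we are done. For $y\in R'$ and $\rho\ge\eta(y)$, let
\[
A(y,\rho)=\{r\in R': d(r,y)\le\rho,\ \eta(r)\le\rho\}.
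\]
Choose a coordinatewise maximal $\alpha\in\R_{\ge0}^{R'}$ subject to $\alpha(A(y,\rho))\le\rho^p$ for all such pairs, where $\alpha(A)=\sum_{r\in A}\alpha_r$. Finitely many of these constraints imply the rest, so each $r\in R'$ lies in a set whose constraint is tight. Put
\[
\phi=\alpha(R')^{1/p}>0,\qquad z_r=\frac{\alpha_r}{8\,\eta(r)\,\phi^{p-1}} .
\]
Then $\sum_rz_r\eta(r)=\phi/8$. Since $\alpha_r\le\min\{\eta(r),\phi\}^p$, we have $z_r\le1$, so $n=|R|$ suffices.

For~\eqref{eq:L1}, scan the tight sets by decreasing $\rho$, and keep a set if it is disjoint from those kept before. The balls $B(y,3\rho)$ of the kept sets cover $R'$. By tightness and disjointness, the kept radii satisfy $\sum\rho^p\le\phi^p$. Lemma~\ref{lem:cover} gives $f(S)\le9\phi$.

For~\eqref{eq:L2}, let $\rho_1,\dots,\rho_k$ be optimal radii for $U=\{u_1,\dots,u_k\}$, and partition $R'$ into sets $A_i\subseteq B(u_i,\rho_i)$. We claim that each nonempty $A_i$ satisfies
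\begin{equation}\label{eq:cluster}
\sum_{r\in A_i}\alpha_r\min\{1,\rho_i/\eta(r)\}\le8\rho_i\,\alpha(A_i)^{1-1/p}.
\end{equation}
Let $y$ maximize $\eta$ on $A_i$, and let $\sigma=\max\{\eta(y),2\rho_i\}$. Then $A_i\subseteq A(y,\sigma)$, and so $\alpha(A_i)^{1/p}\le\sigma$. If $\eta(y)\le8\rho_i$, then $\sigma\le8\rho_i$ and the left side of~\eqref{eq:cluster} is at most $\alpha(A_i)$. Otherwise $\sigma=\eta(y)$, and $\eta(r)\ge\sigma-4\rho_i\ge\sigma/2$ on $A_i$. Then the left side is at most $2\rho_i\alpha(A_i)/\sigma$. In both cases~\eqref{eq:cluster} follows.

By H\"older's inequality, the right sides of~\eqref{eq:cluster} sum to at most $8\|\rho\|_p\,\phi^{p-1}$. Since $d(r,U)\le\rho_i$ on $A_i$, dividing by $8\phi^{p-1}$ gives~\eqref{eq:L2}.
\end{proof}

\subsection{Symmetric Norms}

For other norms we use linear programming duality and the usual randomized rounding for set cover. The randomness appears only in the proof.

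\begin{lemma}\label{lem:sym}
Every symmetric monotone norm of the radii is $O(\log(2k))$-linearizable.
\end{lemma}
\begin{proof}
Scan $R$ by decreasing $\eta$. Select a request unless it lies in $B(x,4\eta(x))$ for a request $x$ selected before. These balls cover $R$, and distinct selected requests satisfy
\begin{equation}\label{eq:sep}
d(x,x')>4\max\{\eta(x),\eta(x')\}.
\end{equation}
Their nearest centers in $S$ are thus distinct, so at most $k$ requests are selected. Let $I$ consist of the selected requests with $\eta(x)>0$. If $I$ is empty, then $f(S)=0$ and we take $z=0$.

For a finite family $\B$, let $\rho_\B(x)$ be the largest radius of a ball of $\B$ containing $x$, or $0$ if there is none. Let $z\in\R^I_{\ge0}$ maximize $\phi=\sum_xz_x\eta(x)$ subject to
\[
\sum_{x\in I}z_x\min\{\rho_\B(x),\eta(x)\}\le\|\B\|\qquad\text{for all }\B,
\]
and extend $z$ by zeros to $R$. Taking for $\B$ the optimal balls around $U$ gives~\eqref{eq:L2}. Write $\nu=\|(1,0,\dots,0)\|$. The family $\{B(x,\eta(x))\}$ forces $z_x\le\nu$, so the maximum exists and $n=\lceil k\nu\rceil$ suffices. Also $\phi>0$, since a vector with a single nonzero entry $\nu$ is feasible.

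By compactness, finitely many constraints already bound the objective by $2\phi$. Duality then gives families $\B_j$ and weights $\lambda_j\ge0$ with
\[
\sum_j\lambda_j\|\B_j\|\le2\phi,\qquad \sum_j\lambda_j\,y_j(x)\ge1\quad(x\in I),
\]
where $y_j(x)=\min\{1,\rho_{\B_j}(x)/\eta(x)\}$. Let $c=2+2\ln(4k)$. Take $Z_j$ copies of $\B_j$, where the $Z_j$ are independent Poisson variables with means $c\lambda_j$. As $1-e^{-y}\ge y/2$ on $[0,1]$,
\[
\Pr\Bigl[\sum_jZ_jy_j(x)<1\Bigr]\le e\cdot\exp\Bigl(-c\sum_j\lambda_j(1-e^{-y_j(x)})\Bigr)\le e^{1-c/2}=\frac1{4k}.
\]
By a union bound and Markov's inequality, there is an outcome with $\sum_jZ_jy_j(x)\ge1$ for all $x\in I$ and $\Gamma:=\sum_jZ_j\|\B_j\|\le4c\phi$. Fix it. Call $x\in I$ \emph{absorbed} by a sampled ball if the ball contains $x$ and has radius at least $\eta(x)$.

For each sampled ball of radius $\rho$ that absorbs some point, pick one such point $x$ and take $B(x,6\rho)$. This ball contains $B(x',4\eta(x'))$ for every $x'$ absorbed by the same sampled ball. The resulting family has norm at most $6\Gamma$.

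Each point $x\in I$ that is not absorbed has $\eta(x)\le\sum_jZ_j\rho_{\B_j}(x)$. By~\eqref{eq:sep}, no sampled ball contains two such points. So the vector of these values $\eta(x)$ has norm at most $\Gamma$, and the balls $B(x,4\eta(x))$ around these points have norm at most $4\Gamma$.

Together with balls of radius zero at the selected requests outside $I$, the two families cover $R$. Lemma~\ref{lem:cover} gives $f(S)\le30\Gamma\le120c\,\phi$, which is~\eqref{eq:L1}.
\end{proof}

\section{A Lower Bound against Oblivious Adversaries}\label{sec:lower}

We prove Theorem~\ref{thm:lower} on a uniform metric with $k+h$ points, so that every configuration leaves at least $h$ points unoccupied. The adversary hides one set of $h$ points among many candidates, and narrows down the candidates over $\ell$ rounds. In each round, the norm is small on the remaining candidates, but large on most of the points that the algorithm has left unoccupied.

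For an integer $\ell\geq 2$, put $b=\lceil6\ln\ell\rceil$, $\tau=\lceil2\ell\ln b\rceil$ and $h=\ell\tau$. Choose $\ell$ largest such that $4\ell h\le k$. Then $\ell=\Theta((k/\log\log k)^{1/3})$, and $k+h\le6\ell h$ when $k$ is large. Let $X$ consist of $k+h$ points at pairwise distance $1$, and let $C_0$ consist of distinct points.

\begin{lemma}\label{lem:design}
For large $k$, there are $h$-element sets $H_v\subseteq X$, indexed by $v\in\{1,\dots,b\}^\ell$, such that every $h$-element set $H\subseteq X$ satisfies
\[
\sum_v\bigl(|H_v\cap H|-\tau\bigr)^+\le3h\ln\ell .
\]
\end{lemma}
\begin{proof}
Fix $h$ disjoint blocks of $4\ell$ points. Let each $H_v$ take a uniformly random point from each block, with all choices independent. For fixed $H$, the size $Z_v=|H_v\cap H|$ is a sum of independent indicators with $\E Z_v\le h/(4\ell)=\tau/4$. So $\E e^{Z_v}\le e^{(e-1)\tau/4}\le e^{\tau/2}$, and
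\[
\E e^{(Z_v-\tau)^+}\le1+e^{-\tau/2}\le1+b^{-\ell}.
\]
By independence, $\E\exp(\sum_v(Z_v-\tau)^+)\le e$. Thus $H$ violates the inequality with probability at most $e\,\ell^{-3h}$. There are $\binom{k+h}h\le(17\ell)^h$ sets $H$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The input consists of independent phases of $\ell$ rounds. A phase draws $v$ uniformly at random. In its $i$-th round, an index $v'$ \emph{survives} if it agrees with $v$ in the first $i$ coordinates. A set $A\subseteq X$ is \emph{admissible} if $|A\cap H_{v'}|\le\tau$ for all surviving $v'$. The round requests every point of $X$, with the norm
\[
\|x\|=\max_{A\text{ admissible}}\ \sum_{r\in A}|x_r| .
\]
This is a monotone norm, as singletons are admissible.

The offline solution occupies $X\setminus H_v$ throughout the phase. It pays at most $h$ to get there, and at most $\tau$ per round. So it pays at most $2h$ per phase.

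Consider an online algorithm just before round $i$, and condition on the past, including its coins. Let $H$ be a set of $h$ points that it leaves unoccupied. The coordinate $v_i$ is still uniform, so each index survives round $i$ with probability at most $1/b$. For each surviving $v'$, delete from $H$ some $(|H_{v'}\cap H|-\tau)^+$ points of $H_{v'}\cap H$. The remaining set $A$ is admissible, and Lemma~\ref{lem:design} gives
\[
\E|A|\ge h-\frac{3h\ln\ell}{b}\ge\frac h2 .
\]
Each point of $A$ either receives a center in this round, at movement cost $1$, or contributes $1$ to $\sum_{r\in A}d(r,C_t)\le f_t(C_t)$. So the round costs at least $|A|$, and the phase costs at least $\ell h/2$ in expectation. The input distribution does not depend on the algorithm. Letting the number of phases grow, we see that the competitive ratio is at least $\ell/4$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

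The deterministic competitive ratio of online CMC is $\Theta(k)$ on general metrics, both for monotone norms of the distances and for $\ell_p$-norms of the radii. Up to a constant factor, these problems are therefore as hard as $k$-server. Our reduction is not a black box, since it relies on the quasiconvexity of the work function. It would be interesting to know whether the batched chasing problems of~\cite{CHM26} admit a similar derandomization.

Two gaps remain in our bounds. For general symmetric norms of the radii, the deterministic ratio lies between $\Omega(k)$ and $O(k\log k)$. For general monotone norms of the distances, the ratio against oblivious adversaries lies between $k^{1/3-o(1)}$ and $O(k)$. The norms in our lower bound are not symmetric, so polylogarithmic ratios may still be possible for objectives such as $k$-center.

\appendix
\section{Proofs of the Preliminary Lemmas}\label{app:prelim}

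\begin{proof}[Proof of Lemma~\ref{lem:norming}]
Choose a vector $g$ with $\langle g,x\rangle=\|x\|$ and $\langle g,y\rangle\le\|y\|$ for all $y$, and let $z$ be its positive part. For $y\ge0$, let $y'$ agree with $y$ where $g$ is positive and vanish elsewhere. Then $\langle z,y\rangle=\langle g,y'\rangle\le\|y'\|\le\|y\|$. Also $\langle z,x\rangle\ge\langle g,x\rangle=\|x\|$, so equality holds at $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eta}]
For~(d), the triangle inequality gives
\[
w(Y)\ge\Match(C_0,Y)\ge\sum_{y\in Y}d(x,y)-\sum_{c\in C_0}d(x,c).
\]
This is the first inequality, and the other two are immediate.

For~(c), write $G(x)=\inf_A\{w(A+x)-\sum_{a\in A}d(x,a)\}$, where $A$ ranges over multisets of size $k-1$. This expression and the one defining $F$ are infima of sums of $k$ terms that are $1$-Lipschitz in $x$. Both are monotone in $w$, and requests do not decrease $w$.

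For~(b), fix $Y$ and $A$, and let $y\in Y$ be given by Lemma~\ref{lem:exchange} for $Z=A+x$. Then
\begin{align*}
T_xw(Y)+F(x)&\le\bigl[w(Y-y+x)+d(y,x)\bigr]+\Bigl[w(A+y)-d(x,y)-\sum_{a\in A}d(x,a)\Bigr]\\
&\le w(Y)+w(A+x)-\sum_{a\in A}d(x,a).
\end{align*}
Taking the infimum over $A$ shows that $\eta(x)\le G(x)-F(x)$. Conversely, for every $Y$,
\[
w(Y)+\eta(x)-\sum_{y\in Y}d(x,y)\ge T_xw(Y)-\sum_{y\in Y}d(x,y)
=\min_{y\in Y}\Bigl\{w(Y-y+x)-\sum_{y'\in Y-y}d(x,y')\Bigr\}\ge G(x).
\]
So $F(x)+\eta(x)\ge G(x)$.

For~(a), nonnegativity follows from~\eqref{eq:increase}. The map $x\mapsto T_xw(Y)$ is $2$-Lipschitz for each $Y$, and hence so is $\eta$. The function $T_qw$ depends only on the values of $w$ at configurations containing $q$, and it agrees with $w$ there. Thus $T_qT_qw=T_qw$, which means that $\eta(q)=0$ after a request at $q$. Finally, for $x\in C_0$ we initially have $G(x)\le-\sum_{c\in C_0}d(x,c)\le F(x)$, so $\eta(x)=0$.
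\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wfa}]
An optimal offline server solution may be taken to move servers only to requests, until its final move to $Y$. So $w(Y)=w(Y')+\Match(Y',Y)$ for a configuration $Y'$ made of initial and requested points. Replacing $Y$ by $Y'$ does not increase $w(Y)+\frac12\Match(S,Y)$. As there are finitely many such $Y'$, a minimizer exists.

By the choice of $S$ and the triangle inequality, $w(S)\le w(Y)+\frac12\Match(S,Y)$ for all $Y$. This also holds initially. Therefore
\[
T_xw(S)=\min_{y\in S}\bigl\{w(S-y+x)+d(y,x)\bigr\}\ge w(S)+\tfrac12d(x,S),
\]
and so $d(x,S)\le2\eta(x)$.

Let $w_j$ and $S_j$ be the work function and the configuration after $j$ requests. Comparing the minimizer $S_j$ with the candidate $S_{j-1}$ gives
\[
\tfrac12\Match(S_{j-1},S_j)\le w_j(S_{j-1})-w_j(S_j)\le\eta_j+w_{j-1}(S_{j-1})-w_j(S_j).
\]
The work function terms telescope. Since $w_0(S_0)=0$ and $w_j\ge0$, the movement bound follows.
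\end{proof}

\end{document}
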